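\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{{\mathbb T}^2}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\sloppy
\title{Analytic Geodesic Flows on the Two-Torus Integrable
outside an Arbitrarily Narrow Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every closed proper set of directions we construct real-analytic
non-Liouville metrics on the two-torus whose geodesic flows have an
analytic foliation by invariant tori over all these directions. The
flow can have positive topological entropy, and metrics with an open
set foliated by tori approximate every analytic metric close to the
flat one in its conformal class.
\end{abstract}

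\section{Integrability in a cone.}

Let $\T=\R^2/2\pi\Z^2$ and $X=\C^2/2\pi\Z^2$. The dot denotes the
standard complex bilinear form on $\C^2$, and $|\cdot|$ the Hermitian
norm. Integrals over $\T$ are normalized to total mass $1$. A function
of complex variables is called {\it real} if it commutes with complex
conjugation.

We consider metrics $\lambda(x)(dx_1^2+dx_2^2)$ on $\T$. The geodesic
flow acts on the unit cotangent bundle $\{p\cdot p=\lambda(x)\}$.

Fix an angle $a_*\in\R$ and put
\be
e(a)=(\cos(a+a_*),\,\sin(a+a_*)),\qquad n(a)=e'(a).
\ee
Then $e(a)\cdot n(b)=\sin(a-b)$. For $k\in\Z^2\setminus\{0\}$ define
$\alpha_k\in\R/2\pi\Z$ by $k=|k|\,n(\alpha_k)$, and let
$a_k\in(-\pi/2,\pi/2]$ be congruent to $\alpha_k$ modulo $\pi$. Thus
$e(a_k)$ is the direction in resonance with the harmonic
$e^{ik\cdot x}$.

Let $0<\ell<\pi/2$. We call the metric {\it integrable in the cone
$|a|<\ell$} if there are real-analytic functions $h$ on $(-\ell,\ell)$
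and $u$ on $\T\times(-\ell,\ell)$, with $h+h''>0$, such that
\be\label{S}
S(x,a)=\bigl(h(a)e(a)+h'(a)n(a)\bigr)\cdot x+u(x,a)
\ee
satisfies the Hamilton--Jacobi equation
\be\label{HJ}
\nabla S\cdot\nabla S=\lambda ,
\ee
and $(x,a)\mapsto(x,\nabla S)$ is a diffeomorphism onto an open subset
of the unit cotangent bundle. Here $\nabla$ is the gradient in $x$.

The graphs $p=\pm\nabla S(x,a)$ are then invariant tori, and they form
an analytic foliation of an open set. The function
$\partial_aS=(h+h'')\,n\cdot x+\partial_au$ is constant along the
lifted geodesics of such a torus. Hence these geodesics stay within a
bounded distance of lines with direction $e(a)$.

The metric is {\it Liouville} if
$\lambda=f_1(e(b)\cdot x)+f_2(n(b)\cdot x)$ for some $b$. In this case
the Fourier coefficients $\hat\lambda(k)$ are supported on two
orthogonal lines.

\section{Rigidity and flexibility.}

If invariant Lagrangian graphs fill the whole unit cotangent bundle,
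then there are no conjugate points, and the metric is flat by the
theorem of E.~Hopf \cite{Hopf}. Liouville metrics have invariant graphs
over all directions apart from at most two. They are the classical
integrable examples \cite{BMF}, and a folklore conjecture predicts that
there are no others. Henheik \cite{Hen} proved rigidity for several
classes of deformations of Liouville metrics which keep rational
invariant tori.

It is natural to ask whether any rigidity remains when a small set of
directions is left out. Bialy \cite{Bia} poses a question of this kind
for Newton's equation with a periodic potential. For geodesic flows,
the closest work known to us is the preprint of Corsi and Kaloshin
\cite{CK}. It presents an analytic non-Liouville example which is
integrable in some open cone, obtained by correcting the Hamiltonian so
as to cancel the resonances there.

We show that the cone can be as wide as Hopf's theorem allows, and that
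the harmonics resonant with the omitted directions can be prescribed.

\medskip
{\bf Theorem 1.} {\it Let $a_*$ be arbitrary and $0<\ell<\ell_0<\pi/2$.
There are $\varepsilon_*,K>0$ with the following property. Let $f$ be
real and holomorphic on $\{|\im x|<3\}$, with
$|f|\le\varepsilon\le\varepsilon_*$. Then there is a real holomorphic
function $\lambda$ on $\{|\im x|<1\}$ such that
$|\lambda-1|\le K\varepsilon$,
\be\label{free}
\hat\lambda(k)=\hat f(k)\qquad\mbox{whenever }|a_k|\ge\ell_0,
\ee
and the metric defined by $\lambda$ is integrable in the cone
$|a|<\ell$.}

\medskip
If $\ell_0>\pi/4$, no two of the vectors $k$ in (\ref{free}) are
orthogonal. So the metric is not Liouville as soon as $\hat f$ is
nonzero at two of them which are not proportional.

\medskip
{\bf Theorem 2.} {\it For every $\varepsilon'>0$ there is a
real-analytic metric on $\T$, with $|\lambda-1|<\varepsilon'$ on
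$\{|\im x|<1\}$, such that
\\{\em i)} an open set of relative Liouville measure greater than
$1-\varepsilon'$ is analytically foliated by invariant tori;
\\{\em ii)} the geodesic flow has a transverse homoclinic orbit, and
hence positive topological entropy.}

\medskip
{\bf Theorem 3.} {\it There is $\varepsilon_*>0$ with the following
property. If $f$ is real and holomorphic on $\{|\im x|<3\}$ and
$|f|\le\varepsilon_*$, then $1+f$ is a uniform limit on
$\{|\im x|<1\}$ of real holomorphic functions, each of which defines a
metric integrable in some cone.}

\medskip
These theorems concern proper cones. They do not decide the conjecture
on flows which are integrable on the whole phase space.

The proof is a Newton iteration for the pair $(S,\lambda)$, with an
approximate inverse in the sense of Zehnder \cite{Zeh}. As in
Guillemin's construction of Zoll surfaces \cite{Gui}, the correction to
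$\lambda$ is found by inverting a Radon transform. On ordinary complex
strips this inversion would cost a fixed fraction of the width at each
step. We avoid that loss by using domains built from the current
approximate solution. They resemble the adapted tubes of
\cite{GS,LS}, but no result about those tubes is needed.

\section{The adapted domains.}

Fix $\ell_0<\pi/2$. Below, $C$ and the constants in $O(\cdot)$ depend
only on $\ell_0$. The number $\eta>0$ is small and is chosen once, in
terms of $\ell_0$.

An {\it admissible function} is a function (\ref{S}) in which $h$ and
$u$ are real functions of class $C^{10}$ on $\C$ and $X\times\C$, with
$h=1$ and $u=0$ for $|a|\ge\ell_0$, and
\be
[S]:=\|h-1\|_{C^{10}}+\|u\|_{C^{10}}\le\eta .
\ee
Holomorphy is not assumed at this point. The symbols $\partial_a$,
${}'$ and $\nabla$ denote derivatives along the real parts of the
variables. We write $d(S,\tilde S)$ for the $C^{10}$ distance between
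the corresponding pairs $(h,u)$.

Put $\{v_1,v_2\}=\partial_2v_1\,\partial_1v_2-\partial_1v_1\,\partial_2v_2$,
so that $\{n\cdot x,v\}=e\cdot\nabla v$. Define
\be\label{theta}
\theta=\frac{\partial_aS}{h+h''}=n(a)\cdot x+w(x,a),\qquad
\beta=\frac{\nabla\theta\cdot\nabla\theta}{\{\theta,S\}} .
\ee
The functions $w$ and $\beta-1$ are $O(\eta)$ in $C^7$ and vanish for
$|a|\ge\ell_0$. For a real angle $\alpha$ we extend $\theta$ and
$\beta$ from $[-\pi/2,\pi/2]$ to $\R/2\pi\Z$ by
$\theta(x,\alpha+\pi)=-\theta(x,\alpha)$ and
$\beta(x,\alpha+\pi)=\beta(x,\alpha)$. Set
\be
N(x)=\max_\alpha\,\im\theta(x,\alpha),\qquad
V_\rho=\{N<\rho\},\qquad D_\ell=\{a\in\C:|a|<\ell\}.
\ee
The function $N$ is $2$-Lipschitz, $N(\bar x)=N(x)$, and
$N(x)=|\im x|+O(\eta)$.

\medskip
{\it Lemma 4.
\\{\em i)} On the shell $1/2\le|\im x|\le4$ the maximum defining $N$ is
attained at a single angle $\alpha(x)$, which is a $C^1$ function of
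$x$. There $dN=\im d_x\theta(x,\alpha)$ with $\alpha=\alpha(x)$, and
$N$ increases strictly along the rays $t\mapsto\re x+it\im x$.
\\{\em ii)} For every $\alpha$ and every $\rho\in[1,3]$ there is a map
$q:\T\to\R^2$ with $q-\rho\,n(\alpha)=O(\eta)$ in $C^4$ such that
\be\label{contact}
\im\theta(\xi+iq(\xi),\alpha)=N(\xi+iq(\xi))=\rho
\qquad\mbox{for all }\xi\in\T .
\ee}

Indeed, on the shell the function $\alpha\mapsto\im\theta(x,\alpha)$ is
$C^2$-close to the sinusoid $n(\alpha)\cdot\im x$, whose amplitude is
at least $1/2$. So it has exactly two critical points, a nondegenerate
positive maximum and a nondegenerate negative minimum. The implicit
function theorem gives $\alpha(x)$ and the formula for $dN$. This
formula shows that $dN=d|\im x|+O(\eta)$, which proves {\em i)}.

The equations $\im\theta=\rho$ and $\partial_\alpha\im\theta=0$ at the
point $\xi+iq$ read
$$
n\cdot q=\rho-\im w(\xi+iq,\alpha),\qquad
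e\cdot q=\im\partial_\alpha w(\xi+iq,\alpha).
$$
They are solved by contraction, and implicit differentiation gives the
bound on $q$. Since $\alpha$ is then a critical point with positive
value, it is the point of maximum. This proves {\em ii)}.

\medskip
By {\em i)}, for $3/4\le\rho\le3$ the domain $V_\rho$ is star-shaped in
the imaginary directions. In particular it is connected. Moreover, a
torus (\ref{contact}) of level $\rho'<\rho$ is homotopic to $\T$ inside
$V_\rho$.

From now on $1<\rho\le3$ and $0<\ell\le\ell_0$. We say that $S$ is
{\it holomorphic on $(\rho,\ell)$} if $h$ and $u$ are holomorphic on
$D_\ell$ and $V_\rho\times D_\ell$, and in addition $u(\cdot,a)$ is
holomorphic on $V_\rho$ for {\it every} $a\in\C$. In that case
$\theta(\cdot,\alpha)$ and $\beta(\cdot,\alpha)$ are holomorphic on
$V_\rho$ for all real $\alpha$. The supremum norms on
$V_\rho\times D_\ell$ and $V_\rho$ are denoted by
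$\|\cdot\|_{\rho,\ell}$ and $\|\cdot\|_\rho$.

\section{The resonance conditions.}

In this section and the next, $S$ is admissible and holomorphic on
$(\rho,\ell)$, and $G$ is a real bounded holomorphic function on
$V_\rho\times D_\ell$.

For $k\ne0$ put $\varphi_k=|k|\,\theta(\cdot,\alpha_k)$. The difference
$\varphi_k-k\cdot x$ is periodic, $\varphi_{-k}=-\varphi_k$, and
\be\label{growth}
|e^{i\varphi_k(x)}|\le e^{|k|N(x)} .
\ee
For $|a_k|<\ell$ define
\be
R_k(G)=\int_{\T}G(x,a_k)\,e^{-i\varphi_k(x)}\,dx .
\ee
Let $1\le\rho'<\rho$. By Stokes' theorem we may move this integral to
the torus (\ref{contact}) of level $\rho'$ with $\alpha=\alpha_k+\pi$.
On that torus $|e^{-i\varphi_k}|=e^{-\rho'|k|}$. Letting
$\rho'\to\rho$, we get
\be\label{decay}
|R_k(G)|\le Ce^{-\rho|k|}\|G\|_{\rho,\ell}.
\ee

{\it Lemma 5. Let $0<\delta<1$ and $\rho-2\delta>1$. There is a real
holomorphic function $\mu$ on $V_{\rho-2\delta}$ such that
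$R_k(G+\beta\mu)=0$ for $|a_k|<\ell$, $\hat\mu(k)=0$ for
$|a_k|\ge\ell_0$, and
\be\label{mu}
\|\mu\|_{\rho-2\delta}\le
C\delta^{-2}\sup_{|a_k|<\ell}e^{\rho|k|}|R_k(G)| .
\ee}

To prove this, put $\rho'=\rho-\delta$ and consider the matrix
\be
B_{kl}=e^{\rho'(|k|-|l|)}\int_{\T}\beta(x,\alpha_k)\,
e^{i(\varphi_l-\varphi_k)}\,dx,\qquad k,l\in\Z^2\setminus\{0\}.
\ee
Move the integral to the same torus $x=\xi+iq(\xi)$ as above. It
becomes $B_{kl}=\int Ae^{i\Psi}d\xi$, where
$$
A=\beta(x,\alpha_k)\det(1+i\,Dq),\qquad
\Psi=\varphi_l(x)-\varphi_k(x)+i\rho'(|l|-|k|).
$$
We have $A=1+O(\eta)$ in $C^3$. Since $N=\rho'$ on the torus,
(\ref{growth}) gives $|e^{i\Psi}|\le1$. For $k=l$ we have $\Psi=0$, so
$B_{kk}=1+O(\eta)$.

Let $m=l-k\ne0$. Regard $|k|\,w(x,\alpha_k)$ as a function of
$k\in\R^2$. It is homogeneous of degree one, so it is Lipschitz in $k$
with constant $O(\eta)$. The same is true of its derivatives in $x$ up
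to order four. Also $Dq=O(\eta)$ in $C^3$. Hence, if $\partial$ denotes
the derivative in $\xi$ along $m/|m|$, then
$$
\partial\Psi=|m|\,g,\qquad g=1+O(\eta)\ \mbox{ in }C^3,
$$
uniformly in $k$ and $l$. Three integrations by parts give
\be
|B_{kl}|\le|m|^{-3}\sup\bigl|(\partial\circ g^{-1})^3A\bigr|
\le C\eta\,|m|^{-3}.
\ee
The series $\sum|m|^{-3}$ over $\Z^2\setminus\{0\}$ converges. So
$B=1+O(\eta)$ as an operator on bounded sequences, and
$\|B^{-1}\|\le2$.

Let $b_k=-e^{\rho'|k|}R_k(G)$ for $|a_k|<\ell$, and $b_k=0$ otherwise.
This sequence is bounded by (\ref{decay}). Put
\be
\mu=\sum_{l\ne0}(B^{-1}b)_l\,e^{-\rho'|l|}e^{i\varphi_l}.
\ee
By (\ref{growth}) the series converges uniformly on
$V_{\rho-2\delta}$ and satisfies (\ref{mu}). By construction,
$$
e^{\rho'|k|}\int_{\T}\beta(x,\alpha_k)\,\mu\,e^{-i\varphi_k}dx=b_k .
$$
For $|a_k|<\ell$ this says that $R_k(G+\beta\mu)=0$. For
$|a_k|\ge\ell_0$ we have $\beta=1$ and $\varphi_k=k\cdot x$, so it says
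that $\hat\mu(k)=0$. Finally, $\mu$ is real because
$B_{-k,-l}=\overline{B_{kl}}$ and $b_{-k}=\overline{b_k}$.

\section{The transport equation.}

{\it Lemma 6. Suppose that $R_k(G)=0$ whenever $|a_k|<\ell$, and let
$0<2\delta<\ell$. There are real holomorphic functions $c$ on
$D_{\ell-2\delta}$ and $v$ on $V_\rho\times D_{\ell-2\delta}$ such that
\be\label{transport}
\{\theta,\ c\,e\cdot x+v\}=G,\qquad
\sup|c|+\|v\|_{\rho,\ell-2\delta}\le C\delta^{-4}\|G\|_{\rho,\ell}.
\ee}

We may assume that $\|G\|_{\rho,\ell}=1$. The proof has three steps.

{\it Solution on a smaller tube.} Put $y=x+w(x,a)\,n(a)$. For
$a\in D_\ell$ this map is $C^1$-close to the identity, and its inverse
is holomorphic in $(y,a)$ on a neighbourhood of $|\im y|\le0.9$. We
have $n\cdot y=\theta$ and $e\cdot y=e\cdot x$. With
$J=\det(\partial y/\partial x)$ it follows that
$\{\theta,\cdot\}=J\,e\cdot\nabla_y$. Expand
$$
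G/J=\sum_kG_k(a)e^{ik\cdot y},\qquad |G_k|\le Ce^{-0.9|k|}.
$$
For $a=a_k\in D_\ell$ the change of variables preserves $\T$, and
$k\cdot y=\varphi_k$. Hence $G_k(a_k)=R_k(G)=0$.

Since $e(a)\cdot k=\pm|k|\sin(a-a_k)$, the quotient $G_k/(e\cdot k)$ is
holomorphic on $D_\ell$. For each $k$, some circle centred at $0$ with
radius in $(\ell-\delta,\ell)$ lies at distance at least $\delta/3$
from $a_k$. The maximum principle on that circle bounds the quotient by
$C\delta^{-1}e^{-0.9|k|}$ for $|a|\le\ell-\delta$. Put
$$
c=G_0,\qquad v=\sum_{k\ne0}\frac{G_k}{i\,e\cdot k}\,e^{ik\cdot y}.
$$
On $V_{3/4}$ we have $|\im y|<0.85$. Thus $v$ is holomorphic on
$V_{3/4}\times D_\ell$ and satisfies $\{\theta,v\}=\tilde G$, where
$\tilde G=G-cJ$. It is bounded by $C\delta^{-1}$ for
$|a|\le\ell-\delta$. As $\{\theta,e\cdot x\}=J$, this is the equation
in (\ref{transport}).

{\it Continuation for non-real $a$.} Let $a\in D_\ell$ and
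$\alpha\in[-\pi/2,\pi/2]$. The difference
$$
\{\theta(\cdot,a),\theta(\cdot,\alpha)\}-\sin(a-\alpha)
$$
is $O(\eta)$ in $C^1$ and vanishes for $a=\alpha$. Moreover
$|a-\alpha|\le C|\sin(a-\alpha)|$, because $\ell_0<\pi/2$. Therefore
\be\label{nonchar}
\bigl|\{\theta(\cdot,a),\theta(\cdot,\alpha)\}\bigr|
\ge\tfrac12|\sin(a-\alpha)|\ge\tfrac12|\im a| .
\ee
By antiperiodicity this holds for all real $\alpha$.

Let $\im a\ne0$, and let $Y=(\partial_2\theta,-\partial_1\theta)(x,a)$
be the holomorphic vector field $\{\theta,\cdot\}$. In
$V_\rho\cap\{|\im x|>1/2\}$ consider the equation
$$
\dot x=\zeta(x)\,Y(x),\qquad
\zeta(x)=\frac{-i}{\{\theta(\cdot,a),\theta(\cdot,\alpha)\}(x)}
\bigg|_{\alpha=\alpha(x)} .
$$
By Lemma 4 {\em i)}, $dN/dt=-1$ along its trajectories. So a trajectory
starting at a point $x$ with $2/3<N(x)<\rho$ stays in $V_\rho$ and
reaches the level $N=2/3$ at a time $T<3$. Define
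\be\label{cont}
v(x,a)=v(x(T),a)-\int_0^T\zeta\,\tilde G\,dt .
\ee
On $V_{3/4}$ this agrees with the previous definition.

The function (\ref{cont}) is holomorphic in $(x,a)$. Indeed, the
trajectory is the complex flow of $Y$ along the path
$z(t)=\int_0^t\zeta\,dt$ in the plane of complex time. Keep this path
fixed and vary $(x,a)$ slightly. Then
$$
v\bigl(e^{z(T)Y}x,a\bigr)-\int\tilde G\bigl(e^{zY}x,a\bigr)\,dz
$$
is holomorphic in $(x,a)$. This expression does not change when the
path is replaced by a nearby path starting at $0$, by Cauchy's theorem
and the equation $Yv=\tilde G$ near the end point. So it coincides
with (\ref{cont}). By (\ref{nonchar}),
\be\label{bound}
|v(x,a)|\le C\bigl(\delta^{-1}+|\im a|^{-1}\bigr)
\qquad(x\in V_\rho,\ |a|\le\ell-\delta).
\ee

{\it Continuation across the real axis.} Let $r=\ell-\delta$. On the
circle $|b|=r$ we have $|r^2-b^2|=2r|\im b|$. So (\ref{bound}) shows
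that
$$
\frac1{2\pi i\,(r^2-a^2)}\oint_{|b|=r}\frac{(r^2-b^2)\,v(x,b)}{b-a}\,db
$$
is holomorphic on $V_\rho\times D_r$ and is bounded by $C\delta^{-4}$
for $|a|<r-\delta$. By Cauchy's formula it equals $v$ on
$V_{3/4}\times D_r$. Since $V_\rho$ is connected, this extension is
real and satisfies the equation everywhere. Lemma 6 is proved.

\section{The iteration.}

By an {\it approximate solution on $(\rho,\ell)$ with error
$\varepsilon$} we mean a pair $(S,\lambda)$ in which $S$ is admissible
and holomorphic on $(\rho,\ell)$, $\lambda$ is real and holomorphic on
$V_\rho$, and
$$
E=\nabla S\cdot\nabla S-\lambda\quad\mbox{satisfies}\quad
\|E\|_{\rho,\ell}\le\varepsilon .
$$
The domains $V_\rho$ are always those of the function $S$ in question.

\medskip
{\it Lemma 7. There are constants $\tau$ and $C_1$ with the following
property. Let $(S,\lambda)$ be an approximate solution on $(\rho,\ell)$
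with error $\varepsilon$. Suppose that $[S]\le3\eta/4$,
$0<7\delta<\min(\ell,\rho-1)$ and $C_1\delta^{-\tau}\varepsilon\le1$.
Let $\mu$ be given by Lemma 5 for $G=-\beta E$. Then there is $S_+$
such that $(S_+,\lambda+\mu)$ is an approximate solution on
$(\rho-7\delta,\ell-7\delta)$ with error
$C\delta^{-\tau}\varepsilon^2$, and
\be
d(S_+,S)+\|\mu\|_{\rho-2\delta}\le C\delta^{-\tau}\varepsilon .
\ee}

Apply Lemma 6 on $(\rho-2\delta,\ell)$ to $\beta(\mu-E)/2$. With the
resulting $c$ and $v$ put
\be\label{s}
s=c\,e\cdot x+v+c'\theta=(c\,e+c'n)\cdot x+(v+c'w).
\ee
This function has the form (\ref{S}), and
$2\{\theta,s\}=\beta(\mu-E)$. We use the identities
\be\label{lagrange}
\nabla S\cdot\nabla s=\frac{\{\theta,s\}}{\beta}+
\frac{(\nabla S\cdot\nabla\theta)(\nabla\theta\cdot\nabla s)}
{\nabla\theta\cdot\nabla\theta},\qquad
\partial_aE=2(h+h'')\,\nabla S\cdot\nabla\theta .
\ee
The first is Lagrange's identity in the plane, and the second holds
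because $\lambda$ does not depend on $a$. They give
\be
\nabla(S+s)\cdot\nabla(S+s)-(\lambda+\mu)=\nabla s\cdot\nabla s+
\frac{\partial_aE\ (\nabla\theta\cdot\nabla s)}
{(h+h'')\,\nabla\theta\cdot\nabla\theta}.
\ee
By (\ref{decay}), Lemmas 5 and 6 and the Cauchy estimates, the
right-hand side is at most $C\delta^{-\tau}\varepsilon^2$ on
$V_{\rho-4\delta}\times D_{\ell-4\delta}$, for some absolute constant
$\tau$.

It remains to make $S+s$ admissible. Let $\chi(x)$ be the convolution
of the indicator of $V_{\rho-5\delta}$ with a radial mollifier of
radius $\delta/3$. It equals $1$ on $V_{\rho-6\delta}$ and is supported
in $V_{\rho-4\delta}$. Let $\psi(a)$ be a radial cutoff which equals
$1$ on $D_{\ell-6\delta}$ and is supported in $D_{\ell-4\delta}$.
Define $S_+$ by
\be\label{cut}
h_+=h+\psi c,\qquad u_+=u+\chi\psi\,(v+c'w).
\ee
After increasing $\tau$, the Cauchy estimates give
$d(S_+,S)\le C\delta^{1-\tau}\varepsilon$. For large $C_1$ it follows
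that $S_+$ is admissible and that $|N_+-N|\le\delta$. Hence
$\{N_+<\rho-7\delta\}\subset V_{\rho-6\delta}$, where $\chi=1$. So
$S_+$ is holomorphic on $(\rho-7\delta,\ell-7\delta)$ and equals $S+s$
on the corresponding domain. This proves Lemma 7.

\medskip
{\bf Statement 8.} {\it There is a constant $C_2$ with the following
property. Let $(S,\lambda)$ be an approximate solution on $(\rho,\ell)$
with error $\varepsilon$. Suppose that $[S]\le\eta/2$,
$0<\sigma<\min(1,\ell,\rho-1)$ and
$C_2\sigma^{-\tau}\varepsilon\le1$. Then there is an exact solution
$(S_\infty,\lambda_\infty)$ on $(\rho-\sigma,\ell-\sigma)$ such that
\be
d(S_\infty,S)+\|\lambda_\infty-\lambda\|_{\rho-\sigma}
\le C\sigma^{-\tau}\varepsilon ,
\ee
and $\hat\lambda_\infty(k)=\hat\lambda(k)$ for $|a_k|\ge\ell_0$. The
metric defined by $\lambda_\infty$ is integrable in the cone
$|a|<\ell-\sigma$.}

\medskip
Apply Lemma 7 repeatedly with $\delta_j=2^{-j}\sigma/14$, $j\ge0$, so
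that $\sum7\delta_j=\sigma$. The errors satisfy
$\varepsilon_{j+1}\le C\delta_j^{-\tau}\varepsilon_j^2$. If $C_2$ is
large, induction gives
$\varepsilon_j\le2^{-(\tau+1)j}\varepsilon$. Thus
$\delta_j^{-\tau}\varepsilon_j\le C2^{-j}\sigma^{-\tau}\varepsilon$,
the hypotheses of Lemma 7 hold at each step, and the corrections are
summable.

The domains are nested and $N_j\to N_\infty$ uniformly. So each compact
subset of $\{N_\infty<\rho-\sigma\}$ lies in all of them. Therefore the
limit is holomorphic on $(\rho-\sigma,\ell-\sigma)$ and satisfies
(\ref{HJ}).

For real $x$ and $a$ we have $\nabla S_\infty=e(a)+O(\eta)$ in $C^1$.
Hence $\lambda_\infty>0$, and the polar angle of $\nabla S_\infty$ has
a positive derivative in $a$. So $(x,a)\mapsto(x,\nabla S_\infty)$ is
a diffeomorphism onto an open set, and Statement 8 follows.

\section{Proofs of Theorems 1, 2 and 3.}

{\it Proof of Theorem 1.} The pair $S=e(a)\cdot x$, $\lambda=1+f$ is an
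approximate solution on $(3,\ell_0)$ with error $\varepsilon$, and
$[S]=0$. Apply Statement 8 with $\sigma=\min(1,\ell_0-\ell)/4$.

\medskip
{\it Proof of Theorem 2.} Take $a_*=0$ and $\ell<\ell_0<\pi/2$ with
$2\ell/\pi>1-\varepsilon'/2$, and keep the above $\sigma$. Carry out
the preceding construction for $f=-\varepsilon\cos x_1$, with a small
fixed $\varepsilon>0$.

If $u$ and $\lambda$ do not depend on $x_2$, then all the numbers
$R_k(\beta E)$ vanish, because $|a_k|<\pi/2$ implies $k_2\ne0$. In that
case $\mu=0$, and $u_+$ does not depend on $x_2$ either. So we obtain
an exact solution $(S_0,\lambda_0)$ on $(3-\sigma,\ell_0-\sigma)$, with
$$
\lambda_0=1-\varepsilon\cos x_1,\qquad [S_0]\le\eta/4,
$$
and with $w$ and $\beta$ independent of $x_2$.

Let $F$ be a complex trigonometric polynomial with $F(0)=0$, and let
$g$ be the real trigonometric polynomial
$2\re\bigl(F(x_1)e^{ix_2}\bigr)$. Then $R_k(\beta g)=0$ unless
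$k_2=\pm1$. Only finitely many $k$ satisfy $k_2=1$ and $|a_k|<\ell_0$,
and $R_{-k}=\overline{R_k}$. So all the conditions $R_k(\beta g)=0$
reduce to finitely many equations
\be\label{finite}
\int_0^{2\pi}F\,b_j\,dx_1=0,\qquad j=1,\dots,m,
\ee
with bounded continuous functions $b_j$.

Suppose that (\ref{finite}) holds. Lemma 6, with (\ref{s}) and
(\ref{lagrange}), gives $s$ such that $2\nabla S_0\cdot\nabla s=g$. For
small real $\gamma$, cut off $\gamma s$ as in (\ref{cut}). This turns
$(S_0+\gamma s,\,\lambda_0+\gamma g)$ into an approximate solution on
$(3-2\sigma,\ell_0-2\sigma)$ with
$E=\gamma^2\,\nabla s\cdot\nabla s$. By Statement 8 there are metrics
\be
\lambda_\gamma=\lambda_0+\gamma g_\gamma,\qquad
g_\gamma\to g\ \mbox{ uniformly on }\{|\im x|<1\}\mbox{ as }\gamma\to0,
\ee
which are integrable in the cone $|a|<\ell$. The Liouville measure is
$\lambda\,dx$ times the angular measure. So the graphs $\pm\nabla S$
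fill a set of relative measure greater than $1-\varepsilon'$ if
$\varepsilon$ and $\gamma$ are small. This proves {\em i)}.

To obtain {\em ii)}, we choose $F$. The geodesics are the orbits of
$(p\cdot p-\lambda)/2$ on the zero energy level. For $\lambda_0$ this
system is the product of a pendulum and a free particle. It has the
hyperbolic periodic orbit $x_1=p_1=0$,
$p_2=\omega:=\sqrt{1-\varepsilon}$, and the homoclinic orbits
$$
x_1=z(t),\qquad x_2=\omega t+\phi,\qquad
\dot z=\sqrt{\varepsilon(1-\cos z)},\qquad 0<z<2\pi .
$$
Since $g$ vanishes on the periodic orbit, the Melnikov potential is
\be
\int_{-\infty}^{\infty}g(z(t),\omega t+\phi)\,dt
=2\re\bigl(e^{i\phi}M(F)\bigr),\qquad
M(F)=\int_{-\infty}^{\infty}F(z(t))\,e^{i\omega t}dt .
\ee
We use the Poincar\'e--Melnikov theorem \cite[\S4.5]{GH}: a
nondegenerate critical point of this potential gives a transverse
homoclinic orbit for all small $\gamma\ne0$. It applies to
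$\lambda_\gamma$ because compact pieces of the stable and unstable
manifolds depend smoothly on $\lambda$, and $g_\gamma\to g$ with all
derivatives. By the Smale--Birkhoff theorem \cite[\S5.3]{GH}, such an
orbit gives a horseshoe, and hence positive entropy. So it is enough to
find $F$ with $F(0)=0$ and $M(F)\ne0$ which satisfies (\ref{finite}).

Suppose that there is none. Then on the polynomials
$F=(1-\cos x_1)F_1$ the functional $M$ is a linear combination of the
functionals (\ref{finite}). Take $z$ as the variable of integration in
$M$. Since the trigonometric polynomials $F_1$ are dense among
continuous periodic functions, we get
$$
\frac{e^{i\omega t(z)}}{\sqrt{\varepsilon(1-\cos z)}}
=\sum_{j=1}^mc_jb_j(z),\qquad 0<z<2\pi,
$$
with constants $c_j$. The right-hand side is bounded and the left-hand
side is not. This contradiction proves {\em ii)}.

\medskip
{\it Proof of Theorem 3.} Take $\ell_0=1$ and $\tan a_*=\sqrt2$. Then
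$|e(0)\cdot k|\ge\kappa/|k|$ for some $\kappa>0$, and so
$|a_k|\ge\kappa|k|^{-2}$. We first improve $S$ on shrinking cones,
keeping $\lambda=1+f$ fixed. For a small $\ell_*\le1/8$ put
$$
r_j=64^{-j}\ell_*,\quad\delta_j=r_j/8,\quad\sigma_j=2^{-j-3},\quad
\rho_0=3,\quad\rho_{j+1}=\rho_j-\sigma_j-7\delta_j .
$$
All the $\rho_j$ exceed $5/2$. We start with $S_0=e(a)\cdot x$ and
$\varepsilon_0=\varepsilon_*$.

Suppose that $(S_j,\lambda)$ is an approximate solution on
$(\rho_j,r_j)$ with error $\varepsilon_j$. Apply Lemma 7 on the smaller
domain $(\rho_j-\sigma_j,r_j)$, with $\delta=\delta_j$. Every $k$ with
$|a_k|<r_j$ satisfies $|k|\ge K_j:=(\kappa/r_j)^{1/2}$. Using
(\ref{decay}) at the level $\rho_j$ and (\ref{mu}) at the level
$\rho_j-\sigma_j$, we find that
$|\mu|\le C\delta_j^{-2}e^{-\sigma_jK_j}\varepsilon_j$. Instead of
adding $\mu$ to $\lambda$, include it in the error. This gives an
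approximate solution $(S_{j+1},\lambda)$ on $(\rho_{j+1},r_{j+1})$ with
\be
\varepsilon_{j+1}\le C\delta_j^{-\tau}
\bigl(\varepsilon_j+e^{-\sigma_jK_j}\bigr)\varepsilon_j,\qquad
d(S_{j+1},S_j)\le C\delta_j^{-\tau}\varepsilon_j .
\ee

Let $Q=2\cdot64^\tau$. Since
$\sigma_jK_j=4^j(\kappa/\ell_*)^{1/2}/8$, we can fix $\ell_*$ so that
$C\delta_j^{-\tau}e^{-\sigma_jK_j}\le1/(2Q)$ for all $j$. If
$\varepsilon_*$ is then small enough, induction shows that
$\varepsilon_j\le Q^{-j}\varepsilon_*$, that $[S_j]\le\eta/2$, and
that Lemma 7 applies at every step.

In particular $r_j^{-\tau}\varepsilon_j\to0$. For large $j$ we may
therefore apply Statement 8 to $(S_j,\lambda)$ with $\sigma=r_j/2$. It
gives a metric which is integrable in the cone $|a|<r_j/2$ and whose
conformal factor differs from $\lambda$ by at most
$Cr_j^{-\tau}\varepsilon_j$ on $\{|\im x|<1\}$. Letting $j\to\infty$
completes the proof of Theorem 3.

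\end{document}
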